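# Notches of wavelength size and non-uniqueness in inverse scattering by star-shaped obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats inverse scattering by a sound-soft obstacle in two dimensions with one incident plane wave. It is shown that the far field pattern does not determine the obstacle even when the obstacle is known to be strictly star-shaped. The failure occurs next to every smooth convex obstacle of positive curvature. For all large wave numbers $k$, changing such an obstacle inside a disc of radius $O(1/k)$ produces arbitrarily many star-shaped obstacles with the same far field pattern. The proof rests on: a tapered notch that passes exactly two modes; a division theorem that yields two nodal curves in the notch; the Morawetz–Ludwig identity, which controls the coupling to the exterior.

AMS: 35R30, 35P25

## 1. Introduction

This paper asks how much a single incident wave reveals about an obstacle of simple shape. By an obstacle we mean a bounded open set $D\subset\mathbb R^2$ with Lipschitz boundary and connected exterior. Given $k>0$ and $d\in S^1$, the total field $u$ solves
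$$
\Delta u+k^2u=0\ \text{ in }\mathbb R^2\setminus\overline D,\qquad u=0\ \text{ on }\partial D,\qquad u-e^{ikx\cdot d}\ \text{ is radiating}.
$$
Here *radiating* refers to the Sommerfeld condition. The problem is uniquely solvable in $H^1_{\rm loc}$, also with inhomogeneous Dirichlet data [10]. The far field pattern $F_D$ is defined by
$$
u(x)=e^{ikx\cdot d}+\frac{e^{ik|x|}}{\sqrt{|x|}}F_D(\hat x;d,k)+O(|x|^{-3/2}),\qquad \hat x=x/|x|.
$$

Schiffer proved that infinitely many incident directions determine $D$; see [2]. With all directions at hand there are also explicit methods. In [9] Ikehata used Mittag-Leffler's function to extract, for sound-hard obstacles, the part of the exterior that is visible from infinity. For a star-shaped obstacle this is the whole exterior.

Whether one direction suffices is known as Schiffer's problem. The answer is affirmative for small obstacles [3], for obstacles that differ by a set of small volume [13], for polygons [1], and for nowhere analytic boundaries [8].

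Recently Wu and Yang [14] and Yin [15] gave a negative answer with disconnected obstacles, in which separate reflectors shape the wave. In [4] Diao, Liu and Tao found Lipschitz counterexamples homeomorphic to a ball, in every dimension and for both the Dirichlet and the Neumann condition. Their obstacles differ in the end wall of a cavity that is joined to the exterior by a narrow channel.

These constructions leave open the star-shaped case. Star-shapedness excludes hidden cavities and trapped rays, and it is the usual a priori assumption in iterative reconstruction [2]. The aim of this paper is to show that it does not restore uniqueness, even for obstacles that differ from a convex one only on the scale of the wavelength.

### 1.1. Statement of the main result and a corollary

**Definition 1.1.** A bounded open set is *strictly star-shaped* if it is star-shaped with respect to every point of some open disc. Equivalently, its boundary is the graph, in suitable polar coordinates, of a positive Lipschitz function.

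**Theorem 1.1.** *Let $K$ be a bounded convex domain with $C^\infty$ boundary of positive curvature and outward normal $\nu$. Let $d\in S^1$. For all but finitely many points $x_0\in\partial K$ with $d\cdot\nu(x_0)<0$, and for every $N\ge1$, there exist $C,k_0>0$ with the following property.*

*For every $k\ge k_0$ there are $2^N$ distinct strictly star-shaped obstacles $D_I\subset K$, indexed by $I\subset\{1,\dots,N\}$ and having piecewise smooth boundaries, such that:*

(a) *$K\setminus D_I\subset\{|x-x_0|<C/k\}$, and $D_I\subsetneq D_{I'}$ whenever $I\subsetneq I'$;*

(b) *the far field pattern $F_{D_I}(\,\cdot\,;d,k)$ is the same for all $I$.*

A dilation gives the following.

**Corollary 1.1.** *For every $k>0$ and $d\in S^1$, the pattern $F_D(\,\cdot\,;d,k)$ does not determine $D$ among strictly star-shaped obstacles. There is no uniform bound on the number of such obstacles with a common pattern.*

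Theorem 1.1 follows from two lemmas, for which we need some notation. Choose coordinates with $x_0=0$ and $\nu(x_0)=(0,1)$. Then $K\subset\{x_2<0\}$ and $d_2<0$. Put
$$
\kappa_0=\sqrt5,\qquad K_k=(k/\kappa_0)K .
$$
By dilation it suffices to work with $K_k$ at wave number $\kappa_0$.

A notch has a depth $L\ge10$, a small taper $\varepsilon\ge0$, and a width parameter $\kappa$ with $|\kappa-\kappa_0|\le1/10$. Identify $\mathbb R^2$ with $\mathbb C$ and set
$$
\Phi(s,t)=\frac{\kappa}{\kappa_0}\,\frac i\varepsilon\Big(e^{\varepsilon(t-L)-i\varepsilon(s-\pi/2)}-1\Big).
$$
For $\varepsilon=0$ this means $\Phi=(\kappa/\kappa_0)(s-\pi/2+i(t-L))$. For $\varepsilon>0$, $\Phi$ maps the strip $0<s<\pi$ conformally onto a sector of angle $\varepsilon\pi$ that opens upwards. The Helmholtz equation becomes
$$
v_{ss}+v_{tt}+\kappa^2e^{2\varepsilon(t-L)}v=0. \tag{1.1}
$$

For $m\ge1$ let $p_m,q_m$ be the solutions of $y''=(m^2-\kappa^2e^{2\varepsilon(t-L)})y$ fixed as follows:

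- $p_m(0)=0$ and $p_m'(0)=1$;
- if $m=1,2$, then $q_m(0)=1$ and $q_m'(0)=0$;
- if $m\ge3$, then $q_m$ has the same Cauchy data at $t=L$ as $e^{-\gamma_mt}$, where $\gamma_m=\sqrt{m^2-\kappa^2}$.

We consider series
$$
v(s,t)=\sum_{m\ge1}\big(\alpha_mp_m(t)+\beta_mq_m(t)\big)\sin ms. \tag{1.2}
$$
Let $\ell^1_\rho$ be the sequence space with norm $\|\alpha\|_\rho=\sum e^{\rho m}|\alpha_m|$. Write $\alpha'=(0,0,\alpha_3,\alpha_4,\dots)$.

**Lemma 1.1.** *Let $a_1,a_2\in\mathbb C$ satisfy $\operatorname{Im}(a_1\overline{a_2})\ne0$. There is $r>0$ such that the following holds for all large $L$ and all $\varepsilon\ge0$ that are sufficiently small depending on $L$. To each $\alpha\in\ell^1_{10}$ with*
$$
|\alpha_1-a_1|+|\alpha_2-a_2|\le r,\qquad\|\alpha'\|_{10}\le e^{-L} \tag{1.3}
$$
*there corresponds a pair $(\kappa,\beta)$, depending continuously on $\alpha$, with*
$$
|\kappa-\kappa_0|\le L^{-2},\qquad\|\beta\|_{2+\pi}\le L^{-2}. \tag{1.4}
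$$
*For this pair, (1.2) is a smooth solution of (1.1) in $-\pi-1<t<1$. It vanishes on two real analytic curves $t=H^\pm(s)$ satisfying*
$$
\|H^+\|_{C^1}+\|H^-+\pi\|_{C^1}\le L^{-2}.
$$

Next we cut $N$ notches into $K_k$. Fix $\Lambda=\Lambda(L)\ge L$ with $e^{i\kappa_0d_1\Lambda}=1$. Let $X$ be the set of $N$-tuples $(\kappa_j,\beta^j)_{j=1}^N$ whose entries satisfy (1.4). It is a compact convex subset of $(\mathbb R\times\ell^1)^N$.

The $j$-th notch has the coordinates $x=j\Lambda+\Phi(s,t)$, with $\kappa=\kappa_j$. For functions $H_j>-\pi-1$ put
$$
S_j=\{j\Lambda+\Phi(s,t):0\le s\le\pi,\ t\ge H_j(s)\},\qquad D(H_1,\dots,H_N)=K_k\setminus\bigcup_jS_j .
$$
Given $L$, we always take $\varepsilon$ small and $k$ large. Then the $N$ images of $[0,\pi]\times[-\pi-1,L-\tfrac12]$ are disjoint and lie in $K_k$. Moreover, the parts removed from $K_k$ lie in a disc $B_R=\{|x|<R\}$, with $R$ independent of $\varepsilon$, $k$ and the point of $X$.

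Given a point of $X$, let $U$ solve the Helmholtz equation with wave number $\kappa_0$ outside $D(0,\dots,0)$, with $U-e^{i\kappa_0x\cdot d}$ radiating and
$$
U=\sum_m\beta^j_mq_m(0)\sin ms\ \text{ on the bottom } t=0 \text{ of the $j$-th notch},\qquad U=0\ \text{ elsewhere on the boundary}. \tag{1.5}
$$
Expand $U=\sum U^j_m(t)\sin ms$ in the $j$-th notch, for $0<t<L-\frac12$. Then $U^j_m=\alpha^j_mp_m+\beta^j_mq_m$ for a unique sequence $\alpha^j$.

**Lemma 1.2.** *For all but finitely many $x_0$ there exist $L_0$ and $a_1,a_2$ with $\operatorname{Im}(a_1\overline{a_2})\neq0$ such that the following holds. Let $r>0$, let $L\in L_0+2\pi\mathbb Z$ be large, and let $\varepsilon>0$ and $1/k$ be sufficiently small depending on $L$. Then each $\alpha^j$ satisfies (1.3) and depends continuously, in $\ell^1_{10}$, on the point of $X$.*

Theorem 1.1 is derived as follows. Take $a_1,a_2,L_0$ from Lemma 1.2 and $r$ from Lemma 1.1. Fix $L$ large, then fix $\varepsilon\in(0,1/10)$ small, and let $k$ be any sufficiently large number.

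Lemma 1.2, followed by Lemma 1.1 in each notch, defines a continuous map $X\to X$. By Schauder's theorem it has a fixed point. At this point the series of Lemma 1.1 agrees with $U$ for $0<t<1$ in each notch. Hence it continues $U$ down to $t>-\pi-1$. The continuation vanishes on the walls $s=0,\pi$ and on both curves $t=H_j^\pm(s)$.

Let $D_I=D(H_1,\dots,H_N)$, where $H_j=H_j^+$ for $j\in I$ and $H_j=H_j^-$ otherwise. By uniqueness for the direct problem, $U$ is the total field of every $D_I$. This gives (b). Undoing the dilation gives (a), with $C=\kappa_0R$.

It remains to check star-shapedness. Let $\Gamma$ be the closed cone of vectors within angle $\varepsilon\pi/2$ of $(0,1)$, and let $P_j$ be the apex of the $j$-th sector. Take $y\in P_j-\Gamma$ and $x\in S_j$. Then $y\notin S_j$ and $x-y\in\Gamma$, so the ray $x+\lambda(x-y)$, $\lambda\ge0$, stays in $P_j+\Gamma$.

By conformality, $|ds|\le\tan(\varepsilon\pi)\,dt$ along this ray. Since $|H_j'|\le1$, the function $t-H_j(s)$ increases, and the ray stays in $S_j$. Thus $\mathbb R^2\setminus S_j$ is star-shaped with respect to $y$.

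The set $\bigcap_j(P_j-\Gamma)$ contains a closed disc in $\{x_2<0\}$ that can be chosen independently of $k$ and of the point of $X$. For large $k$ this disc lies in the convex set $K_k$. Then $D_I$ is star-shaped with respect to each of its points. $\Box$

### 1.2. A brief explanation of the idea

For $\varepsilon=0$ and $\kappa=\sqrt5$, only two modes propagate in the notch. The corresponding standing waves
$$
\sin s\,\sin2t,\qquad\sin2s\,\sin t
$$
both vanish at $t=0$ and at $t=-\pi$. So two deep notches whose depths differ by $\pi$ reflect in the same way, up to an exponentially small error caused by the evanescent modes. We remove this error exactly by bending the two bottoms and adjusting the width.

Two ideas come from [14, 15]: to satisfy one complex equation by moving two real curves, and to recover one scalar equation from Green's identity. A cavity with two admissible end walls appears in [4], with the same limiting area $5\pi^2/k^2$ between the walls.

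What is new is that neither a reflector nor a narrow channel is needed. The open notch itself selects the two modes, and it may widen outwards because its walls remain straight.

Section 2 proves Lemma 1.1. The difficulty is that composing (1.2) with an unknown curve loses analyticity, and the linearized problem tolerates no such loss. We avoid composition by dividing by the equation of the curve, following the Banach algebra proof of the Weierstrass division theorem [6].

Section 3 proves Lemma 1.2 by comparing $K_k$ with a half-plane.

## 2. Two nodal curves in a notch

The following estimates are proved in the Appendix.

**Lemma 2.1.** *Let $\kappa,\varepsilon$ be complex, with $|\kappa-\kappa_0|\le1/10$ and $|\varepsilon|$ sufficiently small depending on $L$. Then $p_m,q_m$ are holomorphic in $(t,\kappa,\varepsilon)$. With an absolute constant $C$,*
$$
|p_m(t)|\le Ce^{m|t|},\qquad|q_1(t)|+|q_2(t)|\le C\qquad(|t|\le\pi+2), \tag{2.1}
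$$
$$
|e^{\gamma_mt}q_m(t)-1|\le\tfrac12\qquad(m\ge3,\ -\pi-2\le\operatorname{Re}t\le L,\ |\operatorname{Im}t|\le2). \tag{2.2}
$$
*If $\kappa$ is real, $\varepsilon\ge0$ and $m\ge3$, then*
$$
p_m(L-1)\ge\frac1{2m}e^{m(L-1)/2}. \tag{2.3}
$$

**Definition 2.1.** For $\rho\ge2$ let $\mathcal B_\rho^+$ and $\mathcal B_\rho^-$ be the real Banach spaces of series
$$
f(s,\tau)=\sum_{m,l\ge0}f_{ml}\,\tau^le^{-m\tau}\cos ms\qquad\text{and}\qquad f(s,\tau)=\sum_{m\ge1,\,l\ge0}f_{ml}\,\tau^le^{-m\tau}\sin ms,
$$
respectively, with norm $\|f\|=\sum e^{\rho m}|f_{ml}|$. Let $\mathcal H^\pm_\rho$ be the subspaces in which only the terms with $l=0$ occur.

We identify an element of $\mathcal H_\rho^\pm$ with its trace on $\tau=0$ and with its coefficient sequence. The norm of $\mathcal B_\rho^\pm$ controls the $C^1$ norm on $|\tau|\le1/2$. Moreover,
$$
\|hf\|\le\|h\|\,\|f\|\qquad(h\in\mathcal B^+_\rho,\ f\in\mathcal B^-_\rho). \tag{2.4}
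$$
Indeed, terms with frequencies $m$ and $n$ multiply to terms with frequencies $m+n$ and $|m-n|$, each with coefficient $\pm1/2$. The second carries the extra factor $e^{-2\min(m,n)\tau}$, whose Taylor coefficients have absolute sum $e^{2\min(m,n)}$. Now use $\rho|m-n|+2\min(m,n)\le\rho(m+n)$.

**Proposition 2.1.** *Let $h\in\mathcal H_\rho^+$ with $\|h\|<1/12$. In $|\tau|\le1/2$ the equation $\tau=h(s,\tau)$ defines a real analytic graph $\tau=H(s)$, with $\|H\|_{C^1}\le C\|h\|$. There is a real analytic map $(f,h)\mapsto\mathcal R(f,h)\in\mathcal H^-_\rho$, defined for $f\in\mathcal B^-_\rho$, such that $f=\mathcal R(f,h)$ on this graph.*

*If $f_0(s,0)=0$, then $\mathcal R(f_0,0)=0$, and the derivative of $\mathcal R$ at $(f_0,0)$ is*
$$
(f,h)\longmapsto f(s,0)+h(s,0)\,\partial_\tau f_0(s,0). \tag{2.5}
$$

*Proof.* On $|\tau|\le1/2$ the functions $h,\partial_sh,\partial_\tau h$ are bounded by $\|h\|$. This gives the first assertion.

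Let $Pf$ be the part of $f$ with $l=0$, and let $Qf=(f-Pf)/\tau$. Both operators have norm at most $1$. By (2.4), the equation $g=Q(f+hg)$ has a unique solution $g\in\mathcal B_\rho^-$, given by a Neumann series. Put $\mathcal R(f,h)=P(f+hg)$. Then
$$
f=(\tau-h)g+\mathcal R(f,h).
$$
The derivative at $(f_0,0)$ is $Pf+P(hQf_0)$. If $Pf_0=0$, its trace is (2.5). $\Box$

We apply this at $t=0$ with $\rho=2+\pi$, and at $t=-\pi$ with $\rho=2$.

The sum of the absolute values of the Taylor coefficients of a function is at most twice its supremum on $|\tau|\le2$. Also $\gamma_m=m+O(1/m)$. Hence (2.1) and (2.2) show that the linear map given by (1.2),
$$
\ell^1_{10}\times\ell^1_{2+\pi}\ni(\alpha,\beta)\longmapsto\big(v(s,\tau),\,v(s,\tau-\pi)\big)\in\mathcal B^-_{2+\pi}\times\mathcal B^-_2, \tag{2.6}
$$
is uniformly bounded for complex $(\kappa,\varepsilon)$, between the complexified spaces. Its matrix entries are holomorphic, so it is holomorphic in $(\kappa,\varepsilon)$ in operator norm. For $\varepsilon=0$ it does not depend on $L$. The same estimates show that (1.2) is a smooth solution of (1.1) for $-\pi-1<t<1$.

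Let $v^{(1)},v^{(2)}$ be two series (1.2) with real coefficients $(\alpha^{(i)},\beta^{(i)})$. We regard $\alpha^{(1)},\alpha^{(2)}$ as data. The unknown is
$$
Y=(\beta^{(1)},\beta^{(2)},h^+,h^-,\kappa)\in\ell^1_{2+\pi}\times\ell^1_{2+\pi}\times\mathcal H^+_{2+\pi}\times\mathcal H^+_2\times\mathbb R,
$$
subject to the normalization $\int_0^\pi h^+(s,0)\sin^2s\,ds=0$.

Let $G(Y)$ consist of the four remainders
$$
\mathcal R\big(v^{(i)}(s,\tau),h^+\big)\in\mathcal H^-_{2+\pi},\qquad\mathcal R\big(v^{(i)}(s,\tau-\pi),h^-\big)\in\mathcal H^-_2\qquad(i=1,2),
$$
with one modification: the coefficient of $\sin s$ in $\mathcal R(v^{(2)}(s,\tau-\pi),h^-)$ is deleted.

The *reference data* are $\varepsilon=0$, $\alpha^{(1)}=(1,0,0,\dots)$ and $\alpha^{(2)}=(0,1,0,\dots)$. For these data and $Y_0=(0,0,0,0,\kappa_0)$ we have
$$
v^{(1)}=\tfrac12\sin s\,\sin2t,\qquad v^{(2)}=\sin2s\,\sin t,
$$
so $G(Y_0)=0$.

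**Proposition 2.2.** *For the reference data, the derivative $\mathcal L=G'(Y_0)$ is an isomorphism.*

*Proof.* Let $E$ multiply the $m$-th sine coefficient by $E_m=q_m(-\pi)$. Thus
$$
E_1=1,\qquad E_2=-1,\qquad E_m=e^{\pi\sqrt{m^2-5}}\quad(m\ge3),
$$
and $E$ is bounded from $\ell^1_{2+\pi}$ to $\ell^1_2$.

Use the letters of $Y$ for the increments, and let $\mu$ be $\pi\kappa_0$ times the increment of $\kappa$. We have $\partial_\kappa p_1(-\pi)=-\pi\kappa_0/4$ and $\partial_\kappa p_2(-\pi)=\pi\kappa_0$. By (2.5), we must solve
$$
\begin{aligned}
\beta^{(1)}+h^+\sin s&=f_1,&\qquad E\beta^{(1)}+h^-\sin s-\tfrac\mu4\sin s&=g_1,\\
\beta^{(2)}+h^+\sin2s&=f_2,&\qquad E\beta^{(2)}-h^-\sin2s+\mu\sin2s&=g_2 .
\end{aligned}
$$
Here $f_i\in\ell^1_{2+\pi}$ and $g_i\in\ell^1_2$, and the last equation is taken modulo $\sin s$.

Multiplication by $\sin s$ is an isomorphism $\mathcal H_\rho^+\to\mathcal H_\rho^-$ on traces, since
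$$
\frac{\sin ms}{\sin s}=\sum_{l=0}^{m-1}\cos(m-1-2l)s
$$
has norm $O(e^{\rho m})$. So we may use $A=h^+\sin s$ and $B=h^-\sin s$ as unknowns. The normalization says $A_1=0$.

Let $J$ be multiplication by $2\cos s$. Then $(JA)_m=A_{m-1}+A_{m+1}$, with $A_0=0$. The equations with right sides $f_1,f_2,g_1$ give
$$
\beta^{(1)}=f_1-A,\qquad\beta^{(2)}=f_2-JA,\qquad B=EA+\tfrac\mu4\sin s+g_1-Ef_1 .
$$
The remaining equation becomes
$$
(EJ+JE)A-\tfrac{3\mu}4\sin2s=w,\qquad w=Ef_2-g_2-J(g_1-Ef_1)\in\ell^1_2,
$$
modulo $\sin s$. With $c_m=E_m+E_{m+1}$ it reads
$$
c_2A_3-\tfrac{3\mu}4=w_2,\qquad c_{m-1}A_{m-1}+c_mA_{m+1}=w_m\quad(m\ge3).
$$

For $m\ge2$ the numbers $c_m$ are positive, increasing and comparable to $e^{\pi m}$. In terms of $z_m=c_mA_m$, the equations with $m\ge3$ are
$$
z_n+\frac{c_{n+1}}{c_{n+2}}z_{n+2}=w_{n+1}\qquad(n\ge2).
$$
The second term on the left defines an operator of norm at most $e^{-4}$ on $\ell^1_2$. Hence there is a unique solution $z\in\ell^1_2$, that is, a unique $A\in\ell^1_{2+\pi}$. The equation with $m=2$ then determines $\mu$. All these operations are bounded. $\Box$

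*Proof of Lemma 1.1.* In this proof $C$ is independent of $L$. Choose $r$ so small that $\alpha_1,\alpha_2$ form a real basis of $\mathbb C$, uniformly under (1.3). Then
$$
\alpha=\alpha_1\alpha^{(1)}+\alpha_2\alpha^{(2)}
$$
with unique real sequences $\alpha^{(i)}$. They depend continuously on $\alpha$, and they differ from the reference data by at most $Ce^{-L}$ in $\ell^1_{10}$.

For $\varepsilon=0$, the map $G$ is smooth in $(Y,\alpha^{(1)},\alpha^{(2)})$ and independent of $L$. So there is a fixed ball about $Y_0$ on which $\|\mathrm{Id}-\mathcal L^{-1}G'\|\le1/4$ for all large $L$.

If $\varepsilon$ is small enough depending on $L$, then (2.6), $G$ and $G'$ differ from their values for $\varepsilon=0$ by at most $e^{-L}$ on this ball. Hence $Y\mapsto Y-\mathcal L^{-1}G(Y)$ is a contraction with constant $1/2$ that moves $Y_0$ by at most $Ce^{-L}$. Its fixed point depends continuously on $\alpha$ and satisfies
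$$
G(Y)=0,\qquad\|Y-Y_0\|\le Ce^{-L}.
$$

Let $t=H^+(s)$ and $t=H^-(s)$ be the curves $t=h^+(s,t)$ and $t+\pi=h^-(s,t+\pi)$. By Proposition 2.1, both $v^{(i)}$ vanish on the first curve, and $v^{(1)}$ vanishes on the second. On the second curve we also have
$$
v^{(2)}=\vartheta e^{-(t+\pi)}\sin s,
$$
where $\vartheta$ is the deleted coefficient.

Apply Green's identity to $v^{(1)},v^{(2)}$ in the region $0<s<\pi$, $H^-<t<H^+$. Both functions vanish on its sides, so
$$
\vartheta\int_{t=H^-(s)}e^{-(t+\pi)}\sin s\ \partial_nv^{(1)}\,dl=0 .
$$
With the outward normal $n$, the integral equals $-\int_0^\pi\sin^2s\,ds+O(e^{-L})$, which is not zero. Therefore $\vartheta=0$.

Finally put $\beta=\alpha_1\beta^{(1)}+\alpha_2\beta^{(2)}$, so that $v=\alpha_1v^{(1)}+\alpha_2v^{(2)}$. The stated bounds hold because $Ce^{-L}\le L^{-2}$ for large $L$. $\Box$

## 3. The wave that enters the notches

We begin with the limiting problem $\varepsilon=0$, $k=\infty$. Let $\Omega_\infty$ be the union of the half-plane $x_2>0$ and the $N$ rectangles $0<s<\pi$, $0<t\le L$. Put
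$$
u_0=e^{i\kappa_0(d_1x_1+d_2x_2)}-e^{i\kappa_0(d_1x_1-d_2x_2)}\quad\text{for }x_2>0,
$$
and $u_0=0$ elsewhere. The *half-plane problem* asks for a solution $U\in H^1_{\rm loc}(\overline{\Omega_\infty})$ of the Helmholtz equation with the boundary values (1.5), such that the odd reflection of $U-u_0$ across $x_2=0$ is radiating for large $|x|$.

Let $Z$ be the space of $\psi=\sum\psi_m\sin ms$ with $\sum m|\psi_m|^2<\infty$. After extension by zero, it is the space of $H^{1/2}(\mathbb R)$ functions supported in $[0,\pi]$. Let $T_\kappa$ be the Fourier multiplier with symbol
$$
\sqrt{\xi^2-\kappa^2}\quad(|\xi|>\kappa),\qquad-i\sqrt{\kappa^2-\xi^2}\quad(|\xi|<\kappa).
$$
As an operator $Z\to Z'$ it is norm continuous in $\kappa$. The Fourier transform of $\psi\in Z$ is entire, so
$$
\operatorname{Re}\int(T_\kappa\psi)\overline\psi\ge0,\qquad\operatorname{Im}\int(T_\kappa\psi)\overline\psi<0\qquad(\psi\ne0). \tag{3.1}
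$$

Let $U$ solve the half-plane problem, and let $\psi^j\in Z$ be its trace on the mouth $t=L$ of the $j$-th notch. In $x_2>0$, the function $U-u_0$ is the unique radiating extension of its trace. Its derivative in $x_2$ on $x_2=0$ is therefore $-T_{\kappa_0}$ applied to that trace.

Assume $p_m(L)\neq0$ for all $m$. The Wronskian $q_mp_m'-q_m'p_m$ equals $1$, so in the notch
$$
(U^j_m)'(L)=\lambda_m\psi^j_m-\frac{\beta_m^j}{p_m(L)},\qquad\lambda_m=\frac{p_m'(L)}{p_m(L)} .
$$
Explicitly, $\lambda_m=\eta_m\cot\eta_mL$ with $\eta_m=\sqrt{\kappa_j^2-m^2}$ for $m=1,2$, and $\lambda_m=\gamma_m\coth\gamma_mL$ for $m\ge3$.

Matching normal derivatives on the mouth gives, in $Z'$,
$$
T_{\kappa_j}\psi^j+\sum_m\lambda_m\psi_m^j\sin ms+\sum_{l\ne j}T_{jl}\psi^l=g_{\kappa_j}+\sum_m\frac{\beta^j_m}{p_m(L)}\sin ms, \tag{3.2}
$$
where $g_\kappa(s)=2i\kappa d_2e^{i\kappa d_1(s-\pi/2)}$. Here we used $e^{i\kappa_0d_1\Lambda}=1$.

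The operators $T_{jl}$ describe the interaction between different mouths. Off the diagonal, the kernel of $T_{\kappa_0}$ is a constant multiple of $H_1^{(1)}(\kappa_0|x_1-y_1|)/|x_1-y_1|$. Hence $\|T_{jl}\|=O(\Lambda^{-3/2})$.

For $L_0\in(0,\pi/2)$ put $\lambda_1^*=2\cot2L_0$, $\lambda_2^*=\cot L_0$, and $\lambda_m^*=\sqrt{m^2-5}$ for $m\ge3$. The formal limit of (3.2) is
$$
T_{\kappa_0}\psi+\sum_m\lambda_m^*\psi_m\sin ms=g_{\kappa_0}. \tag{3.3}
$$

**Proposition 3.1.** *The operator in (3.3) is an isomorphism $Z\to Z'$. For all but finitely many $d_1\in(-1,1)$ there is $L_0\in(0,\pi/2)$ such that the solution satisfies $\operatorname{Im}(\psi_1\overline{\psi_2})\ne0$.*

*Proof.* By (3.1) the operator is injective, and it is coercive up to an operator of rank two. So it is an isomorphism.

Consider the symmetric bilinear form
$$
b(\psi,\varphi)=\int(T_{\kappa_0}\psi)\varphi+\frac\pi2\sum_{m\ge3}\lambda^*_m\psi_m\varphi_m .
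$$
Functions of opposite parity under $s\mapsto\pi-s$ are $b$-orthogonal.

For $m=1,2$ let $Z_m$ be the closed span of the functions $\sin ns$ with $n\ge3$ and $n\equiv m\pmod2$. By the Lax–Milgram lemma there is a unique $\varphi_m\in\sin ms+Z_m$ with $b(\varphi_m,\cdot)=0$ on $Z_m$. Put $b_m=b(\varphi_m,\varphi_m)$. Since $\overline{\varphi_m}-\varphi_m\in Z_m$, we have $b_m=b(\varphi_m,\overline{\varphi_m})$. Thus $\operatorname{Im}b_m<0$ by (3.1). Neither $\varphi_m$ nor $b_m$ depends on $L_0$ or $d$.

Testing (3.3) with $\varphi_m$ gives
$$
\psi_m=\frac{\int g_{\kappa_0}\varphi_m}{b_m+\frac\pi2\lambda_m^*}\qquad(m=1,2).
$$
Up to a nonzero factor, the numerator is the Fourier transform of $\varphi_m$ at $-\kappa_0d_1$. This transform is entire and not identically zero. So both numerators are nonzero for all but finitely many $d_1\in(-1,1)$.

For such $d_1$,
$$
\frac{\psi_1}{\psi_2}=c\,\frac{b_2+\frac\pi2\cot L_0}{b_1+\pi\cot2L_0},
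$$
with $c\ne0$ independent of $L_0$. Modulo $\pi$, the argument of this quotient tends to $\arg c$ as $L_0\to0$, and to $\arg c+\arg b_2$ as $L_0\to\pi/2$. Since $b_2$ is not real, the quotient is not real for some $L_0$. $\Box$

Recall that $d_1$ is the tangential component of $d$ at $x_0$. It is a one-to-one function of $x_0$ on the arc $d\cdot\nu<0$. Hence Proposition 3.1 excludes only finitely many $x_0$. Fix any other $x_0$ and the corresponding $L_0$ and $\psi$, and put
$$
a_1=\frac{2\psi_1}{\sin2L_0},\qquad a_2=\frac{\psi_2}{\sin L_0}.
$$
Then $\operatorname{Im}(a_1\overline{a_2})\neq0$.

**Proposition 3.2.** *There is $C_0$ with the following property. Let $r>0$ and let $L\in L_0+2\pi\mathbb Z$ be sufficiently large. For every point of $X$ the half-plane problem has at most one solution, and any solution satisfies*
$$
|\alpha^j_1-a_1|+|\alpha_2^j-a_2|\le r/2,\qquad|U_m^j(L-1)|\le C_0\quad(m\ge3). \tag{3.4}
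$$

*Proof.* Let $L\to\infty$ in $L_0+2\pi\mathbb Z$. All limits below are uniform on $X$.

By (1.4), $L(\kappa_j-\kappa_0)\to0$. Hence
$$
p_1(L)\to\tfrac12\sin2L_0,\qquad p_2(L)\to\sin L_0,\qquad\sup_m|\lambda_m-\lambda_m^*|\to0 .
$$
Also $\beta^j\to0$ and $T_{jl}\to0$. So the system (3.2) converges in norm to $N$ copies of (3.3). It is therefore uniquely solvable for large $L$, and $\psi^j\to\psi$ in $Z$. The traces $\psi^j$ determine $U$, which gives uniqueness.

Since $\alpha_m^j=(\psi_m^j-\beta_m^jq_m(L))/p_m(L)$, the first estimate follows. For $m\ge3$, the maximum principle for $y''=\gamma_m^2y$ gives $|U_m^j(t)|\le\max(|\beta_m^j|,|\psi_m^j|)$ on $[0,L]$. This proves the second. $\Box$

To return to $K_k$ we use one result from high frequency scattering.

**Kirchhoff approximation** (Melrose and Taylor [11]; see also [5] for the planar case). *Let $u_K$ be the total field of a sound-soft convex obstacle $K$ with $C^\infty$ boundary of positive curvature. As $k\to\infty$,*
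$$
k^{-1}e^{-ikx\cdot d}\,\partial_\nu u_K(x)\longrightarrow2i\,d\cdot\nu(x) \tag{3.5}
$$
*uniformly on compact subsets of $\{x\in\partial K:d\cdot\nu(x)<0\}$.*

**Proposition 3.3.** *Fix $L$ as in Proposition 3.2. Let $U_n$ be the solutions of (1.5) for a convergent sequence of points of $X$ and for parameters $(\varepsilon_n,k_n)$. Suppose that either*

(i) *$\varepsilon_n\to0$ and $k_n\to\infty$, or*

(ii) *$(\varepsilon_n,k_n)$ is constant.*

*Let $U$ be the solution at the limit point of $X$; in case (i) this means the solution of the half-plane problem. Then $U$ exists. In the coordinates of each notch, $U_n\to U$ in $L^2((0,\pi)\times(0,L-\frac12))$, and the traces on $t=L-1$ converge in $L^2(0,\pi)$.*

*Proof.* Write $K_n=K_{k_n}$. Let $\Omega_n$ be the domain of $U_n$, and let $\Omega$ be the limit domain, which is Lipschitz. Every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Every point outside $\overline\Omega$ lies outside $\Omega_n$ for large $n$.

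Let $u_n$ be the total field of $K_n$ at wave number $\kappa_0$, extended by zero into $K_n$. Let $g_n$ be its exterior normal derivative on $\partial K_n$. On $\partial K_n\cap B_R$ the functions $g_n$ are uniformly bounded. In case (ii) they do not depend on $n$. In case (i), (3.5) shows that they converge uniformly, as functions of $x_1$, to
$$
2i\kappa_0d_2e^{i\kappa_0d_1x_1}=\partial_2u_0(x_1,0+).
$$

Take a smooth cutoff $\chi$ with $\chi(0)=1$ and $\chi(t)=0$ for $t\ge1$. Let $\zeta_n$ equal $\chi(t)\sum_m\beta_m^jq_m(0)\sin ms$ in the $j$-th notch, and zero elsewhere. By (1.4) these functions converge in $C^2$ in the notch coordinates.

The function $w_n=U_n-u_n-\zeta_n$ is radiating and vanishes on $\partial\Omega_n$. We extend it by zero to $\mathbb R^2$. For compactly supported $\varphi\in H_0^1(\Omega_n)$,
$$
\int(\nabla w_n\cdot\nabla\varphi-\kappa_0^2w_n\varphi)=\int_{\partial K_n\cap B_R}g_n\varphi+\int_{\Omega_n}\varphi\,(\Delta+\kappa_0^2)\zeta_n. \tag{3.6}
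$$
The right side is bounded by $C\|\varphi\|_{H^1(B_R)}$. Put
$$
M_n=\max\big(1,\|w_n\|_{L^2(B_{R+3})}\big),\qquad\tilde w_n=w_n/M_n .
$$
Caccioppoli's inequality bounds $\tilde w_n$ in $H^1(B_{R+2})$.

Let $\chi_0$ be smooth, equal to $0$ in $B_{R+1}$ and to $1$ outside $B_{R+2}$. Then $y_n=\chi_0\tilde w_n$ is smooth outside $K_n$, vanishes on $\partial K_n$, and is radiating. The function $f_n=(\Delta+\kappa_0^2)y_n$ is supported in $\overline{B_{R+2}}$ and is bounded in $L^2(\mathbb R^2\setminus\overline{K_n})$.

Put $\mathcal My=x\cdot\nabla y-i\kappa_0|x|y+y/2$. The Morawetz–Ludwig identity [12], which can be checked by differentiation, is
$$
2\operatorname{Re}\big(\overline{\mathcal My}\,(\Delta+\kappa_0^2)y\big)=\operatorname{div}\Big[2\operatorname{Re}(\overline{\mathcal My}\,\nabla y)+(\kappa_0^2|y|^2-|\nabla y|^2)x\Big]-|\nabla y-i\kappa_0\hat xy|^2 .
$$
For radiating $y$, the radial component of the bracket is $O(|x|^{-2})$. Integration over the exterior of $K_n$ therefore gives
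$$
\int|\nabla y_n-i\kappa_0\hat xy_n|^2+\int_{\partial K_n}(x\cdot\nu)|\partial_\nu y_n|^2=-2\operatorname{Re}\int\overline{\mathcal My_n}\,f_n\le C. \tag{3.7}
$$
Here $x\cdot\nu\ge0$, because $K_n$ is convex and $0\in\partial K_n$.

Integrate the radial derivative of $e^{-i\kappa_0|x|}y_n$ outwards from $B_{R+1}$, where $y_n=0$. Together with (3.7), this bounds $y_n$ in $H^1$ on every disc. So a subsequence of $\tilde w_n$ converges to some $w$, weakly in $H^1_{\rm loc}(\mathbb R^2)$ and strongly in $L^2_{\rm loc}$.

The limit vanishes outside $\overline\Omega$, and hence on $\partial\Omega$. By (3.7),
$$
\int_{|x|>R+2}|\nabla w-i\kappa_0\hat xw|^2<\infty .
$$
For large $|x|$, expand $w$ (in case (i), its odd reflection) in Hankel functions. Any term with $H_m^{(2)}$ would make this integral diverge. Thus $w$ is radiating.

Suppose $M_n\to\infty$ along a subsequence. By (3.6) the limit $w$ then solves the homogeneous limit problem. It therefore vanishes; in case (i) this is Proposition 3.2. This contradicts $\|w\|_{L^2(B_{R+3})}=1$. So $M_n$ is bounded.

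Every weak limit of $w_n$ now satisfies the limit of (3.6). Adding $\lim\zeta_n$ and $u_0$ (in case (ii), $u_n$) gives a solution $U$ of the limit problem. This solution is unique, so the whole sequence converges.

For $0<t<L-\frac12$ we have $U_n=w_n+\zeta_n$. Hence $U_n\to U$ weakly in $H^1$ in the notch coordinates. The assertions follow from the compactness of the embedding into $L^2$ and of the trace map. $\Box$

*Proof of Lemma 1.2.* We have $\alpha^j_mp_m=U^j_m-\beta^j_mq_m$ on $(0,1)$. So Proposition 3.3 implies the convergence of each coefficient $\alpha_m^j$.

By case (i), (3.4) and the compactness of $X$, for all small $\varepsilon$ and large $k$ we have, throughout $X$,
$$
|\alpha_1^j-a_1|+|\alpha_2^j-a_2|\le r,\qquad|U^j_m(L-1)|\le C_0+1\quad(m\ge3).
$$
By (2.2) and (2.3), for $m\ge3$,
$$
|\alpha_m^j|=\frac{|U_m^j(L-1)-\beta_m^jq_m(L-1)|}{p_m(L-1)}\le2(C_0+3)\,m\,e^{-m(L-1)/2}.
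$$
Hence $\|(\alpha^j)'\|_{10}=O(e^{-3L/2})$, which is at most $e^{-L}$ for large $L$. Continuity in $\ell^1_{10}$ follows from case (ii) and dominated convergence. $\Box$

## 4. Remarks

**Remark 4.1.** The order $1/k$ in Theorem 1.1 cannot be improved, by the classical argument of [3, 13]. If $D\subsetneq D'$ have the same pattern, the total field of $D$ is a Dirichlet eigenfunction of $D'\setminus\overline D$ with eigenvalue $k^2$. So this set cannot lie in a disc of radius less than $j_{0,1}/k$, where $j_{0,1}$ is the first zero of $J_0$.

**Remark 4.2.** The corners cannot be removed from an example in which only a part of the boundary is changed. We include the elementary argument without claiming novelty.

Let $D_1,D_2$ be Jordan domains of class $C^2$ with the same pattern. Their total fields $u_1,u_2$ agree in the unbounded component $W$ of the common exterior. Suppose that the set of points of $\partial D_1\cap\partial W$ near which $D_1=D_2$ is not empty. This set is open in $\partial D_1$. We show that it is closed, so that $D_1=D_2$.

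Near a limit point of this set, the two boundaries are tangent graphs of functions $f_1,f_2$, and the region above both lies in $W$. Hence $\operatorname{Re}u_1$ vanishes on the graph of $f_2$ wherever $f_2>f_1$.

Flatten $\partial D_1$ by a conformal map, which is $C^1$ up to the boundary, and reflect $\operatorname{Re}u_1$ oddly. By the Hartman–Wintner theorem [7], the resulting function has gradient $c\nabla\operatorname{Im}z^m+o(|z|^{m-1})$, with $c\ne0$ and $m\ge1$. So no zeros off the real axis approach the origin tangentially to that axis. Thus $f_2\le f_1$ near the point. By symmetry, $f_1=f_2$ there.

**Remark 4.3.** Theorem 1.1 does not decide whether one wave determines a convex obstacle. It also leaves open the two questions raised in [14]: uniqueness among connected $C^2$ obstacles, and the number of directions that suffices in general.

The proof does not cover three dimensions or the sound-hard condition. In three dimensions the walls of an axisymmetric tapered notch do not permit odd reflection. For sound-hard walls a third mode, constant across the notch, propagates.

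## 5. Appendix. Proof of Lemma 2.1

Put $V(t)=\kappa^2e^{2\varepsilon(t-L)}$. The functions $p_m,q_m$ solve a linear equation whose coefficients and initial data are holomorphic, so they are holomorphic.

If $|\varepsilon|(L+6)\le1$, then $V$ is bounded by an absolute constant on $|t|\le\pi+2$. Along the segment from $0$ to $t$,
$$
p_m(t)=\frac{\sinh mt}m-\int_0^t\frac{\sinh m(t-t')}m\,V(t')p_m(t')\,dt'.
$$
Gronwall's inequality, applied to $e^{-m|t|}|p_m(t)|$, gives the first bound in (2.1). The second is obtained in the same way.

For $m\ge3$ put $z=e^{\gamma_mt}q_m$. Then
$$
z''-2\gamma_mz'=-(V-\kappa^2)z,\qquad z(L)=1,\qquad z'(L)=0 .
$$
Hence
$$
z(t)=1-\int_t^L\frac{1-e^{-2\gamma_m(t'-t)}}{2\gamma_m}\,\big(V(t')-\kappa^2\big)z(t')\,dt',
$$
where we integrate along the segment from $t$ to $L$.

We have $\operatorname{Re}\gamma_m\ge1$ and $|\operatorname{Im}\gamma_m|\le1$. On the segment, $\operatorname{Re}(t'-t)\ge0$ and $|\operatorname{Im}(t'-t)|\le2$. So the fraction is bounded independently of $m$. Also $V-\kappa^2\to0$ uniformly on the rectangle in (2.2) as $\varepsilon\to0$. A Neumann series now gives (2.2).

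Finally let $\kappa$ be real, $\varepsilon\ge0$ and $m\ge3$. On $[0,L]$ we have $m^2-V\ge m^2-6\ge m^2/4$. Comparison gives $p_m(t)\ge(2/m)\sinh(mt/2)$, which implies (2.3). $\Box$
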